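\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{prob}{Second Gap Problem}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{cconja}{Conjecture A}
\newtheorem*{cconjb}{Conjecture B}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The sharp second gap for harmonic maps]{The sharp second gap for harmonic maps between spheres via energy density pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u:\Sp^m\to\Sp^k$, $m\ge3$, be a harmonic map between unit spheres, with energy density $e=|du|^2$. We show that if $e\le 2(m+1)$, then $e$ is constant and $u$ is (i) a constant map, (ii) a totally geodesic isometric embedding, or (iii) a quadratic eigenmap. No lower bound on $e$ is assumed, and the constant $2(m+1)$ is attained in every dimension. The same conclusion, with the same constant, holds under an $L^p$ bound on $e$ when $p$ is large. As an application we obtain a sharp gradient gap at isolated singularities of harmonic maps into spheres.
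\end{abstract}

\maketitle

\section{Introduction}

Let $u:\Sp^m\to\Sp^k\subset\R^{k+1}$ be a smooth map between unit spheres, and write $e=|du|^2$. The map is harmonic if $\Delta u=-eu$. The harmonic maps with constant $e$ are the \emph{eigenmaps}. Their components are spherical harmonics of one degree $l$, and
$$e\equiv\lambda_l:=l(l+m-1).$$
For $l=1$ these are the restrictions of linear isometries $\R^{m+1}\to\R^{k+1}$, which we call \emph{equators}. For $l=2$, where $\lambda_2=2(m+1)$, they are the \emph{quadratic eigenmaps}. These include the Veronese map of every $\Sp^m$ and the three Hopf fibrations. The Bochner formula of Eells and Sampson \cite{ES} gives the first gap for $e$ (see Sealey \cite{Se} and the report \cite{EL}).

\begin{thmA}
Let $u:\Sp^m\to\Sp^k$, $m\ge2$, be harmonic. If $e\le m$, then $u$ is constant or an equator.
\end{thmA}

Theorem A corresponds to the theorem of Simons \cite{S} and Chern, do Carmo and Kobayashi \cite{CDK} on closed minimal hypersurfaces of $\Sp^{n+1}$ with $|A|^2\le n$. In that setting the next gap is the subject of Chern's problem, and it is expected to extend to $2n$. Peng and Terng \cite{PT}, Ding and Xin \cite{DX}, and Lei, Xu and Xu \cite{LXX} proved rigidity on intervals $n\le|A|^2\le n+\delta(n)$. Without the lower bound the problem is harder. For embedded hypersurfaces, a gap was found only recently by Cui and Wang \cite{CW}. Li and Zhao \cite{LZ} gave it the explicit size $2^{-40}n^{-8}$ and announced $10^{-6}$.

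For harmonic maps the two-sided problem has an elementary answer, of a kind familiar from the theory of finite type maps \cite{CMN}. It follows at once from (\ref{2.2}) below.

\begin{thmB}
Let $u:\Sp^m\to\Sp^k$ be harmonic. If $\lambda_l\le e\le\lambda_{l+1}$, then $e\equiv\lambda_l$ or $e\equiv\lambda_{l+1}$.
\end{thmB}

The proof of Theorem B gives no conclusion when $e$ takes values on both sides of $m$. This leaves the one-sided question.

\begin{prob}
Let $m\ge3$. What is the least value of $\max e$ among harmonic maps $\Sp^m\to\Sp^k$ that are neither constant nor equators, and which maps attain it?
\end{prob}

The total energy does not decide this question. Ramanathan \cite{Ra} showed that the identity has the least energy among non-constant harmonic self-maps of $\Sp^m$. However, for $3\le m\le6$, Bizo\'n and Chmaj \cite{BC} constructed infinitely many harmonic self-maps for which the mean of $e$ tends to $m+\frac1{m-2}$, far below $2(m+1)$. Rigidity under a bound on the Morse index has been studied by Rivi\`ere \cite{Ri} and Li \cite{Li}. Under a bound on $e$ alone, we know of no earlier result with an explicit constant larger than $m$.

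In this paper we solve the problem in every dimension $m\geq3$.

\begin{mthm}
Let $u:\Sp^m\to\Sp^k$, $m\ge3$, be a harmonic map. If $e\le2(m+1)$, then one of the following holds:
(i) $e\equiv0$ and $u$ is constant;
(ii) $e\equiv m$ and $u$ is an equator;
(iii) $e\equiv2(m+1)$ and $u$ is a quadratic eigenmap.
\end{mthm}

Thus the least value is $2(m+1)$, and it is attained exactly by the quadratic eigenmaps. In particular, every non-constant harmonic map with $k<m$ has $\max e\ge2(m+1)$. So each Hopf fibration minimizes $\max e$ among the non-constant harmonic maps between the same two spheres.

The pointwise bound can be replaced by integral bounds. All norms on $\Sp^m$ refer to the measure of total mass one, and $t_+=\max\{t,0\}$.

\begin{corollary}\label{cor1}
Let $u:\Sp^m\to\Sp^k$, $m\ge3$, be harmonic.

(i) Let $p\ge m/2$ and $0\le\Lambda<2(m+1)$. If
\begin{equation}\label{1.1}
\|(e-\Lambda)_+\|_p<\big(2(m+1)-\Lambda\big)\Big(1+\frac{4(m+1)}{m(p-1)}\Big)^{-1},
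\end{equation}
then $u$ is constant or an equator.

(ii) There is a finite $p_0(m)$ such that the conclusion of the Main Theorem holds whenever $\|e\|_p\le2(m+1)$ for some $p\ge p_0(m)$.
\end{corollary}

For $p=m/2$ and $\Lambda=0$, the right side of (\ref{1.1}) is $2(m+1)\frac{m(m-2)}{(m+2)(m+4)}$, which is asymptotically sharp as $m\to\infty$. In (ii) the constant is sharp, but our proof does not give an explicit $p_0(m)$.

\begin{corollary}\label{cor2}
Let $n\ge4$, and let $v:B^n\setminus\{0\}\to\Sp^k$ be a smooth harmonic map on the punctured unit ball with
$$\limsup_{x\to0}|x|^2|\nabla v|^2<2n .$$
Then either $v$ extends smoothly across $0$, or $k\ge n-1$ and every tangent map of $v$ at $0$ is $Tx/|x|$ for a linear isometry $T:\R^n\to\R^{k+1}$.
\end{corollary}

The cone over a quadratic eigenmap has $|x|^2|\nabla v|^2=2n$, so this constant is also sharp.

The proof rests on an estimate for the quadratic form $Q$ of the operator $-\Delta-e$. The main difficulty is that the linear part of $u$ may be degenerate, as it is for the singular harmonic maps $x\mapsto x'/|x'|$, where $x'$ is the projection of $x$ to a proper subspace. We first show that $u$ is invariant under the orthogonal group of the kernel of its linear part. On invariant functions $Q$ then has exactly one negative direction. A dimension count with conformal and Killing vector fields forces $u$ to be equivariant, and smoothness leaves only the equators.

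Several ingredients are known. The index of $Q$ is the spectral index used by Karpukhin and Stern \cite{KS}. The variations along conformal vector fields are due to Xin \cite{X}. The comparison of two maps through their difference is in the spirit of J\"ager and Kaul \cite{JK}, and deducing symmetry from a spectral gap is a familiar device for scalar semilinear equations.

\section{Preliminaries}

Throughout, $\int$ denotes the mean value over $\Sp^m$, and all functions are smooth. We write $x\in\R^{m+1}$ for the position vector and $x_b=\langle b,x\rangle$ for $b\in\R^{m+1}$. Let $u$ be harmonic, so that
\begin{equation}\label{2.1}
\Delta u=-eu,\qquad |u|=1 .
\end{equation}
Since $-\Delta$ has no eigenvalue between $\lambda_l$ and $\lambda_{l+1}$, we have
\begin{equation}\label{2.2}
\int(e-\lambda_l)(e-\lambda_{l+1})=\int\big\langle(\Delta+\lambda_l)u,(\Delta+\lambda_{l+1})u\big\rangle\ge0 .
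\end{equation}

For real functions $f$ and $h$, put
$$Q(f,h)=Q_u(f,h)=\int\big(\langle\nabla f,\nabla h\rangle-efh\big),\qquad Q(f)=Q(f,f).$$
We extend $Q$ to vector-valued functions by summing over components. Let $\mathcal U$ be the linear span of the components of $u$. By (\ref{2.1}),
\begin{equation}\label{2.3}
Q(h,f)=0\quad\text{for all $h\in\mathcal U$ and all $f$},\qquad Q(1,f)=-\int ef .
\end{equation}

For a skew-symmetric matrix $K$ and a vector $b\in\R^{m+1}$, define the $\R^{k+1}$-valued functions
$$Z_K=du(Kx),\qquad W_b=du(\nabla x_b).$$
Both are orthogonal to $u$ at every point. We need the following two known propositions.

\begin{proposition}\label{prop1}
(i) $Q(Z_K,V)=0$ for every $V:\Sp^m\to\R^{k+1}$ with $\langle V,u\rangle\equiv0$.

(ii) {\rm(See \cite{X})} $Q(W_b)=-(m-2)\int|W_b|^2$. If $u$ is non-constant and $b\ne0$, then $W_b\not\equiv0$.
\end{proposition}

\begin{proof}
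The Killing field $Kx$ commutes with $\Delta$. Differentiating (\ref{2.1}) along it gives
$$\Delta Z_K+eZ_K=-de(Kx)\,u .$$
Pairing with $V$ proves (i).

Since $\nabla^2x_b=-x_b\,g$ and $\mathrm{Ric}=(m-1)g$, Bochner's formula gives, for every function $f$,
$$\Delta\langle\nabla f,\nabla x_b\rangle=\langle\nabla\Delta f,\nabla x_b\rangle+(m-2)\langle\nabla f,\nabla x_b\rangle-2x_b\Delta f .$$
Applied to the components of $u$, this becomes
$$\Delta W_b+eW_b=(m-2)W_b+\big(2x_be-de(\nabla x_b)\big)u .$$
Pairing with $W_b$ gives the formula in (ii). If $b\neq0$ and $W_b\equiv0$, then $u$ is constant along the flow lines of $\nabla x_b$. Every flow line except the fixed point $-b/|b|$ converges to $b/|b|$, so $u$ is constant.
\end{proof}

\begin{proposition}\label{prop2}
{\rm(See \cite{B}, \cite{BV})} If $m\ge3$ and $2<q\le\frac{2m}{m-2}$, then every function $f$ on $\Sp^m$ satisfies
$$\|f\|_q^2\le\frac{q-2}{m}\int|\nabla f|^2+\int f^2 .$$
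\end{proposition}

\section{Estimate for $Q$}

Let $\mathcal P^\perp$ be the space of functions $f$ with $\int f=0$ and $\int fx=0$. Then
\begin{equation}\label{3.1}
\int|\nabla f|^2\ge\lambda_2\int f^2\qquad\text{for }f\in\mathcal P^\perp,
\end{equation}
with equality only for spherical harmonics of degree two. We call a harmonic map $u$ \emph{admissible} if
$$Q_u(f)>0\qquad\text{for every nonzero }f\in\mathcal P^\perp .$$
The pinching assumptions enter through the next lemma.

\begin{lemma}\label{lem1}
A harmonic map is admissible in each of the following cases:
(i) $e\le\lambda_2$ and $e\not\equiv\lambda_2$;
(ii) the hypotheses of Corollary \ref{cor1}(i) hold.
\end{lemma}

\begin{proof}
Let $f\in\mathcal P^\perp$ be nonzero. In case (i),
$$Q(f)=\int\big(|\nabla f|^2-\lambda_2f^2\big)+\int(\lambda_2-e)f^2,$$
and both terms are nonnegative. If both vanished, $f$ would be a spherical harmonic vanishing on the nonempty open set $\{e<\lambda_2\}$. This is impossible.

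In case (ii), take $q=\frac{2p}{p-1}$. H\"older's inequality, Proposition \ref{prop2} and (\ref{3.1}) give
$$\int ef^2\le\Big[\frac{\Lambda}{\lambda_2}+\|(e-\Lambda)_+\|_p\Big(\frac{2}{m(p-1)}+\frac1{\lambda_2}\Big)\Big]\int|\nabla f|^2 .$$
The bracket is less than $1$ by (\ref{1.1}).
\end{proof}

In the rest of this section $u$ is admissible and non-constant. We replace $\R^{k+1}$ by the linear span of the image of $u$ and denote it by $\R^r$. Then $\dim\mathcal U=r$, and $r\ge2$ because $\Sp^m$ is connected. Define
$$L:\R^{m+1}\to\R^r,\qquad Lb=\int x_b\,u,$$
and put $N=\ker L$ and $E=N^\perp$. Let $G$ be the group of orthogonal maps of $\R^{m+1}$ that fix $E$ pointwise. Thus $G\cong O(N)$, and $G$ is trivial if $N=0$.

\begin{lemma}\label{lem2}
We have $u\circ\gamma=u$ for every $\gamma\in G$.
\end{lemma}

\begin{proof}
The map $\tilde u=u\circ\gamma$ is harmonic, with energy density $\tilde e=e\circ\gamma$. It is admissible, because $\mathcal P^\perp$ is invariant under $O(m+1)$. Put $w=u-\tilde u$. Clearly $\int w=0$. Since $b-\gamma b\in N$, we also have
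$$\int x_b\,w=Lb-L\gamma b=0\qquad\text{for all }b\in\R^{m+1} .$$
So every component of $w$ lies in $\mathcal P^\perp$.

From $|u|=|\tilde u|=1$ we get $\langle w,u\rangle=-\langle w,\tilde u\rangle=\frac12|w|^2$. Hence (\ref{2.1}) gives
$$\int|\nabla w|^2=\int\langle w,eu-\tilde e\tilde u\rangle=\frac12\int(e+\tilde e)|w|^2 .$$
In other words, $Q_u(w)+Q_{\tilde u}(w)=0$. Both maps are admissible, so $w=0$.
\end{proof}

Let $\mathcal H$ be the space of $G$-invariant functions. By Lemma \ref{lem2} it contains $\mathcal U$. We now prove the main estimate.

\begin{lemma}\label{lem3}
We have $\dim E=r$, so that $L:E\to\R^r$ is an isomorphism. If $f\in\mathcal H$ and $\int ef=0$, then
$$Q(f)\ge0,$$
with equality if and only if $f\in\mathcal U$.
\end{lemma}

\begin{proof}
The group $G$ contains the map equal to $-\mathrm{Id}$ on $N$. Therefore $\int fx\in E$ for every $f\in\mathcal H$, and we have a linear map
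$$\mu:\mathcal H\to\R\oplus E,\qquad\mu(f)=\Big(\int f,\int fx\Big),$$
with kernel $\mathcal H\cap\mathcal P^\perp$. For $c\in\R$ and $h\in\mathcal U$, formula (\ref{2.3}) gives
$$Q(c+h)=-c^2\int e\le0 .$$
Since $\int e>0$, this shows that $1\notin\mathcal U$. Since $u$ is admissible, it also shows that $\mu$ is injective on $\R\oplus\mathcal U$. Hence $r\le\dim E$. On the other hand, $\dim E=\operatorname{rank}L\le r$. So $\dim E=r$, the map $\mu$ sends $\R\oplus\mathcal U$ onto $\R\oplus E$, and
$$\mathcal H=\R\oplus\mathcal U\oplus(\mathcal H\cap\mathcal P^\perp).$$

Let $f\in\mathcal H$ satisfy $\int ef=0$, and write $f=c+h+f_0$ according to this decomposition. By (\ref{2.3}), $Q(f,1)=0$ and
$$Q(f_0)=Q(f-c)=Q(f)-c^2\int e .$$
Thus
$$Q(f)=Q(f_0)+c^2\int e\ge0 .$$
Equality holds exactly when $f_0=0$ and $c=0$.
\end{proof}

We regard $\mathfrak{so}(E)$ as the space of skew-symmetric matrices on $\R^{m+1}$ that vanish on $N$. The next lemma is the only place in this section where we need $m\ge3$.

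\begin{lemma}\label{lem4}
Let $m\ge3$, and put $U=(L|_E)^{-1}u:\Sp^m\to E$. Then
\begin{equation}\label{3.2}
dU_x(Kx)=K\,U(x)\qquad\text{for all }K\in\mathfrak{so}(E),\ x\in\Sp^m .
\end{equation}
\end{lemma}

\begin{proof}
For $b\in E$ and $K\in\mathfrak{so}(E)$, the vector fields $\nabla x_b$ and $Kx$ are $G$-invariant. By Lemma \ref{lem2}, the components of $W_b$ and $Z_K$ therefore lie in $\mathcal H$.

Consider the linear map
\begin{equation}\label{3.3}
E\to\R^r,\qquad b\mapsto\int e\,W_b .
\end{equation}
If $b$ lies in its kernel, then Lemma \ref{lem3}, applied to each component, gives $Q(W_b)\ge0$. Proposition \ref{prop1}(ii) then gives $b=0$. So (\ref{3.3}) is injective. Since $\dim E=r$, it is also surjective.

Fix $K\in\mathfrak{so}(E)$, and choose $b\in E$ with $\int e\,(Z_K+W_b)=0$. Proposition \ref{prop1}(i) gives $Q(Z_K)=Q(Z_K,W_b)=0$. Hence, by Lemma \ref{lem3} and Proposition \ref{prop1}(ii),
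$$0\le Q(Z_K+W_b)=-(m-2)\int|W_b|^2 .$$
It follows that $b=0$, so $\int eZ_K=0$. Each component $f$ of $Z_K$ now satisfies $Q(f)\ge0$, and these numbers have sum $Q(Z_K)=0$. By the equality case of Lemma \ref{lem3}, each component belongs to $\mathcal U$. Thus
$$Z_K=\Omega u$$
for a constant $r\times r$ matrix $\Omega$.

To identify $\Omega$, let $a\in E$. The field $Kx$ is divergence free, so
$$\Omega La=\int x_a\,Z_K=-\int\langle a,Kx\rangle\,u=\int\langle Ka,x\rangle\,u=LKa .$$
Hence $\Omega=LK(L|_E)^{-1}$, which is (\ref{3.2}).
\end{proof}

\section{Proof of Main Theorem}

We first classify the admissible maps.

\begin{proposition}\label{prop3}
If $m\ge3$, every admissible harmonic map $u:\Sp^m\to\Sp^k$ is constant or an equator.
\end{proposition}

\begin{proof}
Let $u$ be non-constant, and keep the notation of Section 3. Since $|u|=1$, the map $U$ has no zeros.

Suppose that $N\ne0$, and take a unit vector $x\in N$. Then $Kx=0$ for all $K\in\mathfrak{so}(E)$, so (\ref{3.2}) gives $KU(x)=0$ for all these $K$. Because $\dim E=r\ge2$, this forces $U(x)=0$, a contradiction.

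Hence $E=\R^{m+1}$. For each $x$, formula (\ref{3.2}) shows that $U(x)$ is annihilated by every skew-symmetric matrix that annihilates $x$. Therefore $U(x)=c(x)x$ for some function $c$. Substituting this in (\ref{3.2}) gives $dc(Kx)=0$ for all $K$, so $c$ is constant. Thus $u(x)=cLx$. The linear map $cL$ sends unit vectors to unit vectors, so it is an isometry.
\end{proof}

\begin{proof}[Proof of Main Theorem]
If $e\equiv\lambda_2$, then $\Delta u=-\lambda_2u$ and $u$ is a quadratic eigenmap. Otherwise $u$ is admissible by Lemma \ref{lem1}(i). By Proposition \ref{prop3}, it is then constant or an equator.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Part (i) follows from Lemma \ref{lem1}(ii) and Proposition \ref{prop3}.

Suppose that (ii) fails. Then there are harmonic maps $u_j:\Sp^m\to\Sp^{k_j}$, none of the three listed types, whose energy densities satisfy $\|e_j\|_{p_j}\le\lambda_2$ with $p_j\to\infty$. We may assume that $p_j\ge2m$ and that the components of each $u_j$ are linearly independent.

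We first bound $k_j$. If $f$ lies in the span of the components of $u_j$, then (\ref{2.3}) and H\"older's inequality give
$$\int|\nabla f|^2=\int e_jf^2\le\|e_j\|_m\,\|f\|_2\,\|f\|_{\frac{2m}{m-2}} .$$
With Proposition \ref{prop2}, this yields $\int|\nabla f|^2\le C(m)\int f^2$. By the min-max principle, $k_j$ is bounded. Passing to a subsequence, we may assume that $k_j=k$.

Now $\Delta u_j=-e_ju_j$ is bounded in $L^{2m}$. Hence $u_j$ is bounded in $C^{1,1/2}$, and then in $C^{2,1/2}$ by the Schauder estimates. A subsequence converges in $C^2$ to a harmonic map $u$. Its energy density satisfies $\|e\|_q\le\lambda_2$ for every finite $q$, so $e\le\lambda_2$. By the Main Theorem, $e_j$ converges uniformly to one of the constants $0$, $m$, $\lambda_2$.

In the first two cases $e_j<\lambda_2$ for large $j$, and the Main Theorem contradicts the choice of $u_j$. In the third case we use the expansion
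$$t^5-\lambda_2^5-\frac{5\lambda_2^4}{m+2}(t-m)(t-\lambda_2)=\frac{10\lambda_2^3}{m+2}(t-\lambda_2)^2+O\big(|t-\lambda_2|^3\big),$$
which follows from $\lambda_2-m=m+2$ and $\lambda_2=2(m+1)$. Put $t=e_j$ and integrate. By (\ref{2.2}) with $l=1$, for large $j$ we obtain
$$\frac{\lambda_2^3}{m+2}\int(e_j-\lambda_2)^2\le\int e_j^5-\lambda_2^5\le0 .$$
The last inequality holds because $p_j\ge5$. So $u_j$ is a quadratic eigenmap, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Near $0$ we have $|\nabla v|^2\le\Lambda|x|^{-2}$ for some $\Lambda<2n$. So $v$ belongs to $W^{1,2}$ there. Cutting off at scale $\rho$ produces an error $O(\rho^{n-2})$ in the weak harmonic map equation, and an error $O(\rho^{n-3})$ in the identity for inner variations. Since $n\ge4$, the map $v$ is stationary across $0$. By the monotonicity formula \cite{P}, the density
$$\Theta=\lim_{\rho\to0}\rho^{2-n}\int_{B_\rho}|\nabla v|^2\,dx$$
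exists. A stationary harmonic map into a sphere is smooth near every point of density zero \cite{Ev}. So we may assume that $\Theta>0$.

Let $\rho_j\to0$. By the gradient bound and interior estimates, a subsequence of $v(\rho_jx)$ converges in $C^2_{\rm loc}(\R^n\setminus\{0\})$. By dominated convergence it also converges in $W^{1,2}_{\rm loc}(\R^n)$. The monotonicity formula shows that the limit has the form $u(x/|x|)$. Here $u:\Sp^{n-1}\to\Sp^k$ is smooth and harmonic, with $e\le\Lambda<2n$, and it is non-constant because $\Theta>0$. The Main Theorem with $m=n-1$ shows that $u$ is an equator.
\end{proof}

The restriction $m\ge3$ is necessary, since the conformal diffeomorphisms of $\Sp^2$ near the identity are harmonic and satisfy $e\le6$. Conformal diffeomorphisms onto a great $2$-sphere are the only additional maps when $m=2$. Indeed, let $u$ be non-constant with $e\le6$ and $e\not\equiv6$. Lemmas \ref{lem1}(i), \ref{lem2} and \ref{lem3} still apply. Harmonic maps $\Sp^2\to\Sp^1$ are constant, so $r=\dim E=3$ and $G$ is trivial. By Hersch's lemma \cite{H} there is a conformal diffeomorphism $\tau$ of $\Sp^2$ with $\int e\,\tau=0$. Lemma \ref{lem3} gives $\int e\le\int|\nabla\tau|^2=2$. A harmonic self-map of $\Sp^2$ is holomorphic or antiholomorphic, with $\int e=2|\deg u|$. Hence $u$ is a conformal diffeomorphism.

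We close with two conjectures that our method does not settle.

\begin{cconja}
In Corollary \ref{cor1}(ii) one can take $p_0(m)=Cm$ with an absolute constant $C$.
\end{cconja}

The maps of Bizo\'n and Chmaj show that $p_0(m)=1$ is impossible for $3\le m\le6$. Their limit is the singular map $x'/|x'|$ with $x'\in\R^m$, and we expect it to determine the second gap for the total energy in higher dimensions.

\begin{cconjb}
Let $m\ge7$. If a harmonic map $u:\Sp^m\to\Sp^k$ is neither constant nor an equator, then $\int e>m+\frac1{m-2}$.
\end{cconjb}

\end{document}
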